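\documentclass{article}
\usepackage[T1]{fontenc}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cI}{\mathcal I}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cV}{\mathcal V}
\newcommand{\eps}{\varepsilon}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The corner law for the Coulomb gas\\ on an arbitrary Jordan domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $F_n$ be the normalized free energy of $n$ Coulomb particles at $\beta=2$ confined to a Jordan domain by a hard wall. For a piecewise analytic wall with interior angles $\pi\alpha_p$, Johansson and Viklund proved the corner law
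\[
\lim_{n\to\infty}\frac{F_n}{\log n}=\frac16\sum_p\Big(\alpha_p+\frac1{\alpha_p}-2\Big).
\]
We determine exactly which Jordan domains obey this law. With no regularity assumption, and with any number of corners, the right side is a lower bound for the lower limit. When it is finite, the law holds if and only if the Taylor coefficients of $\log f'$ and $\log g'$, where $f$ and $g$ are the two conformal maps, satisfy a logarithmic form of Wiener's lemma. In particular the law holds for every bounded convex domain and for piecewise $C^{3/2+\eps}$ walls without cusps, and it can fail for $C^{3/2}$ walls. For every piecewise $C^1$ wall without cusps and with unbounded $F_n$ we also find the exact leading term of $F_n$, whether or not the law holds.
\end{abstract}

\section{Introduction and main results}

A Coulomb gas in a container gathers along the wall, and its free energy records the shape of that wall. Corners are known to leave a logarithmic trace. We ask what must be true of the rest of the wall for the corners to account for the whole leading term, and what happens otherwise.

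Let $D\ni0$ be a bounded Jordan domain with boundary $\eta$ and exterior $D^*$, and let $\D$ be the unit disc. Put
\[
Z_n(D)=\frac1{n!}\int_{D^n}\prod_{k<\ell}|z_k-z_\ell|^2\prod_{k=1}^nd^2z_k,
\qquad
F_n=-\log\frac{Z_n(D)}{\operatorname{cap}(D)^{n(n+1)}Z_n(\D)} .
\]
As $F_n$ is scale invariant, we take $\operatorname{cap}(D)=1$. Let $f:\D\to D$ and $g:\{|z|>1\}\to D^*$ be conformal, with $f(0)=0$ and $g(z)=z+O(1)$. For $z\in\D$ write
\[
u(z)=\log g'(1/z)=\sum_{k\ge2}u_kz^k,\qquad \tilde u(z)=\log f'(z)=\sum_{k\ge0}\tilde u_kz^k .
\]
The Loewner energy of $\eta$ is $I^L(\eta)=\sum k|u_k|^2+\sum k|\tilde u_k|^2+4\log|f'(0)|$, extended to other capacities by scale invariance. It is finite precisely when $\sum k|u_k|^2<\infty$, and $\eta$ is then called a Weil--Petersson quasicircle \cite{TT,Wa}. Johansson and Viklund \cite{JV} showed that $F_n$ is bounded exactly for these curves, with limit $I^L(\eta)/12$. Their main theorem states that if $\eta$ consists of finitely many analytic arcs meeting at interior angles $\pi\alpha_p\in(0,2\pi)$, then
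\begin{equation}\label{law}
\lim_{n\to\infty}\frac{F_n}{\log n}=c,\qquad c:=\frac16\sum_p\Big(\alpha_p+\frac1{\alpha_p}-2\Big).
\end{equation}
We call \eqref{law} the \emph{corner law}. Their proof continues $g$ across the arcs, but they expected that much less than analyticity should suffice.

For us a \emph{corner} is any point $w_p\in\eta$ where both one-sided tangent rays exist and enclose an interior angle $\pi\alpha_p$ with $0\le\alpha_p<2$, $\alpha_p\ne1$. Nothing is required at neighboring points. Sums over $p$ run over all corners, of which there may be none or infinitely many. We set
\[
W=\sum_p(1-\alpha_p)^2,
\]
and we write $\eta_N=g(e^{1/N}\T)$ for the exterior equipotentials, where $\T=\partial\D$.

\begin{theorem}\label{main}
For every bounded Jordan domain,
\begin{equation}\label{lower}
\liminf_{n\to\infty}\frac{F_n}{\log n}\ge c .
\end{equation}
If $c<\infty$, the following are equivalent.
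\begin{enumerate}
\item[(a)] The corner law \eqref{law} holds.
\item[(b)] $I^L(\eta_N)/\log N\to12c$ as $N\to\infty$.
\item[(c)] $\displaystyle\frac1{\log n}\sum_{k\le n}k|u_k|^2\to W$ and $\displaystyle\frac1{\log n}\sum_{k\le n}k|\tilde u_k|^2\to W$ as $n\to\infty$.
\end{enumerate}
These conditions force $\eta$ to be rectifiable. If $\eta$ is a quasicircle, the first limit in (c) alone is equivalent to them.
\end{theorem}

When $c=\infty$, for instance at an outward cusp, \eqref{lower} already gives \eqref{law}. So the theorem decides the corner law for all bounded Jordan domains.

The next result says what replaces the law on a rougher wall. Call $\eta$ \emph{regulated} if it is rectifiable, its unit tangent has one-sided limits everywhere, and the two limits at a point are never opposite. This class contains the boundaries of bounded convex domains and all piecewise $C^1$ Jordan curves without cusps. For $\psi=\sum_{k\ge2}\psi_kz^k$ define
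\[
\cE_n(\psi)=\sum_{k\ge2}\lambda_{nk}|\psi_k|^2,\qquad
\lambda_{nk}=\sum_{j=1}^{\min(n,k-1)}\frac{j(k-j)}{(k-1)^2}.
\]
Thus $\lambda_{nk}=k/6+O(1)$ for $k\le n$, and $\lambda_{nk}\asymp\min(k,n^2/k)$ in general.

\begin{theorem}\label{exact}
Let $\eta$ be regulated and not a Weil--Petersson quasicircle. If $W<\infty$, then
\begin{equation}\label{exactf}
F_n\sim\cE_n(u)+\frac{\log n}6\sum_p\frac{(1-\alpha_p)^3}{\alpha_p},\qquad n\to\infty .
\end{equation}
If $W=\infty$, then $F_n\sim\cE_n(u)$.
\end{theorem}

For regulated curves the criterion in Theorem~\ref{main} can be stated without conformal maps. Parametrize $\eta$ positively and at constant speed by $x\in\R/2\pi\mathbb Z$. Let $\theta(x)$ be the tangent angle, which jumps by $\pi(1-\alpha_p)$ at $w_p$. The numbers
\[
\kappa_k=\frac{ik}\pi\int_0^{2\pi}(\theta(x)-x)e^{-ikx}\,dx,\qquad k\ge1,
\]
are the values of the Fourier transform of the curvature distribution $d\theta/\pi$.

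\begin{corollary}\label{geom}
A regulated curve with $W<\infty$ obeys the corner law if and only if
\begin{equation}\label{curv}
\lim_{n\to\infty}\frac1{\log n}\sum_{k\le n}\frac{|\kappa_k|^2}k=W .
\end{equation}
In particular the law holds for a regulated curve in each of the following cases.
\begin{enumerate}
\item[(i)] $\theta$ has bounded variation. This includes every bounded convex domain.
\item[(ii)] There are finitely many corners, and $|\theta(x)-\theta(y)|=o(|x-y|^{1/2})$ uniformly on each side. This includes piecewise $C^{3/2+\eps}$ curves.
\end{enumerate}
The law fails for some curves of class $C^{3/2}$.
\end{corollary}

All three results are proved in Section~\ref{sec:main}.

\subsection{Discussion}

To our knowledge, \cite{JV} is the strongest earlier result on \eqref{law}; it also proves (b) for piecewise analytic curves. The increments $F_n-F_{n-1}$ measure the error in the asymptotics of the leading coefficients of the Bergman polynomials. In that language Suetin \cite{Su} treated curves smoother than $C^{3/2}$, Stylianopoulos \cite{St} proved the bound $O(1/n)$ for piecewise analytic curves without cusps, and Mi\~na-D\'iaz \cite{MD} showed that this order is attained.

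From \cite{JV} we take the formula for $F_n$ in terms of the Grunsky operator. The dilation invariant model of a corner and its symbol $h_p$ were also found there, through asymptotics of individual Grunsky coefficients. We obtain the model as a weak limit, which needs only the tangent rays. The winding function used in the proof that (c) implies (b), and the fact that its two boundary values match, come from Viklund and Wang \cite{VW}. Theorem~\ref{exact} rests on a comparison of the Grunsky operator with a M\"obius covariant Hankel form of the kind studied by Janson and Peetre \cite{JP}. Jones \cite{Jo} earlier characterized the Grunsky operators in the Schatten ideals.

Inward cusps, $\alpha=2$, are allowed in Theorem~\ref{main} but are not counted as corners. This is unavoidable for \eqref{lower}. Take smooth domains $D^1\supset D^2\supset\cdots$, each obtained from the previous one by prolonging a thin straight notch halfway to a fixed interior point. Choose $n_j$ with $F_{n_j}(D^j)+1\le j^{-1}\log n_j$, and make all later prolongations so thin that together they change $\log Z_{n_j}$ by less than $1$. They cannot increase the capacity. If they are thin enough, the limit domain has an inward cusp, and yet $\liminf F_n/\log n=0$. Counting the cusp would have given the lower bound $1/12$.

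\subsection{Problems}

Our results concern the leading term at $\beta=2$. We do not address the constant term conjectured in \cite{JV}. Li \cite{Li} has predicted a corner law for convex polygons at every $\beta$, and one may ask whether (c) describes its range of validity too. It would also be of interest to extend Theorem~\ref{exact} to curves with cusps.

\subsection{Outline of the paper}

Section~\ref{sec:prel} collects the facts we need about determinants and about conformal maps at a corner. Section~\ref{sec:main} derives the main results from two propositions on the Grunsky operator and three lemmas. The propositions are proved in Section~\ref{sec:op} and the lemmas in Section~\ref{sec:lem}.

\section{Preliminaries}\label{sec:prel}

\subsection{Notation and determinants}

We write $dA=d^2z/\pi$, $G(z)=g(1/z)$ and $\rho_N=e^{-1/N}$. The letters $C,\delta$ denote positive constants depending only on $D$. For $\psi=\sum\psi_kz^k$ let
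\[
\cD_N(\psi)=\int_{|z|<\rho_N}|\psi'|^2dA=\sum k|\psi_k|^2\rho_N^{2k}.
\]
By Karamata's Tauberian theorem, the partial sums in (c) may be replaced by $\cD_n(u)$ and $\cD_n(\tilde u)$.

To a matrix $X=(x_{k\ell})_{k,\ell\ge1}$ we attach the kernel $X(z,w)=\sum x_{k\ell}\sqrt{k\ell}\,z^{k-1}w^{\ell-1}$. Its operator norm on $\ell^2$ is $\|X\|$, and $\|X\|_2,\|X\|_4$ are Schatten norms. The Grunsky operator $B$ has the kernel
\begin{equation}\label{kernel}
B(z,w)=\frac1{(z-w)^2}-\frac{G'(z)G'(w)}{(G(z)-G(w))^2}.
\end{equation}
We have $\|B\|\le1$, with strict inequality for quasicircles \cite[Section 9.4]{P1}. Let $P_n$ be the projection onto the first $n$ coordinates and $R_N=\operatorname{diag}(\rho_N^k)$.

For a Hilbert--Schmidt contraction put $\Psi(X)=-\log\det(I-XX^*)\in[0,\infty]$. Multiplying $X$ on either side by a contraction does not increase $\Psi$. By Fischer's determinant inequality,
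\begin{equation}\label{fischer}
\Psi(X)\ge\sum_j\Psi(\Pi_jX)\quad\text{for mutually orthogonal finite rank projections }\Pi_j .
\end{equation}
If $\|X\|,\|Y\|\le\|B\|<1$, differentiation along the segment from $Y$ to $X$ and H\"older's inequality give
\begin{equation}\label{quartic}
\big|\Psi(X)-\|X\|_2^2-\Psi(Y)+\|Y\|_2^2\big|\le C(\|X\|_4+\|Y\|_4)^3\|X-Y\|_4 .
\end{equation}

Let $D_N$ be the interior of $\eta_N$ and $\varphi_N:D_N\to\D$ a conformal map fixing $0$. The Grunsky operator of $D_N$ is $R_NBR_N$. We have
\begin{equation}\label{det}
F_n\ge\Psi(P_nB),\quad\text{with equality if $\eta$ has zero area.}
\end{equation}
The equality is \cite[Proposition 1.1]{JV}. The inequality follows by applying it to $D_N\supset D$ and letting $N\to\infty$. For Weil--Petersson quasicircles $I^L=12\Psi(B)$, see \cite{TT,Wa}. Hence
\begin{equation}\label{EN}
I^L(\eta_N)=12E_N=\cD_N(u)+\cI_N+O(1),\qquad
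E_N:=\Psi(R_NBR_N),\quad \cI_N:=\int_{D_N}\Big|\frac{\varphi_N''}{\varphi_N'}\Big|^2dA .
\end{equation}

For $\psi=\sum_{k\ge2}\psi_kz^k$ define
\[
(L_\psi)_{k\ell}=-\frac{\sqrt{k\ell}}{k+\ell-1}\psi_{k+\ell},\qquad
\nu_\psi(z)=(1-|z|^2)\Big|\frac{\psi'(z)}z\Big|+(1-|z|^2)^2|\psi''(z)| .
\]
Then
\begin{equation}\label{Lnorm}
\|P_nL_\psi\|_2^2=\cE_n(\psi),\qquad\|L_\psi\|\le\sup\nu_\psi .
\end{equation}
The second statement holds because $-(L_\psi)_{k\ell}$ is the $dA$-integral of $(1-|z|^2)\psi'(z)/z$ against the product of the orthonormal functions $\sqrt k\,\bar z^{k-1}$ and $\sqrt\ell\,\bar z^{\ell-1}$. By the classical distortion theorems \cite{P1}, $|G'(z)|\ge1-|z|^2$, and $\nu_u$ is bounded by an absolute constant.

\subsection{Conformal maps at a corner}

Write $w_p=G(\zeta_p)=f(\tilde\zeta_p)$ and $\gamma_p=2-\alpha_p\in(0,2]$. By Lindel\"of's theorem \cite[Section 3.4]{P2}, the imaginary part of $\log[(G(z)-w_p)/(\zeta_p-z)^{\gamma_p}]$ has a limit as $z\to\zeta_p$ in $\overline\D$. The derivative of this logarithm is therefore $o(1/(1-|z|))$ as $z\to\zeta_p$. Integrating, we get
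\begin{gather}
|G(z)-w_p|=|z-\zeta_p|^{\gamma_p}(1-|z|)^{o(1)},\qquad z\to\zeta_p,\label{dist}\\
\frac{G(\zeta_pe^{-\sigma/t})-w_p}{G(\zeta_pe^{-1/t})-w_p}\to\sigma^{\gamma_p},\qquad t\to\infty,\label{blow}
\end{gather}
the latter locally uniformly in $\Re\sigma>0$. Differentiating \eqref{blow} twice gives
\begin{equation}\label{nt}
(\zeta_p-z)u'(z)\to1-\gamma_p\quad\text{as $z\to\zeta_p$ nontangentially.}
\end{equation}
If $\alpha_p>0$, the same holds with $f,\tilde u,\tilde\zeta_p,\alpha_p$ in place of $G,u,\zeta_p,\gamma_p$.

Given finitely many corners $w_1,\dots,w_m$, let $c_m,W_m$ be the corresponding partial sums of $c,W$, and put
\[
u^m(z)=\sum_{p\le m}(\gamma_p-1)\big(\log(1-\bar\zeta_pz)+\bar\zeta_pz\big),\qquad\psi^m=u-u^m .
\]
By ``$m\to\infty$'' we mean that these finite sets exhaust the corners.

\begin{lemma}\label{split}
For fixed $m$,
\[
\cD_n(u)=\cD_n(\psi^m)+(W_m+o(1))\log n,\qquad
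\cE_n(u)=(1+o(1))\cE_n(\psi^m)+(W_m/6+o(1))\log n .
\]
\end{lemma}

\begin{proof}
The coefficients of $u^m$ are $k^{-1}\sum_{p\le m}(1-\gamma_p)\bar\zeta_p^k$, $k\ge2$. So $\cD_n(u^m)$ and $6\cE_n(u^m)$ both equal $W_m\log n+O(1)$. The inner product of $\psi^m$ and $u^m$ associated with $\cD_n$ is $\sum_{p\le m}(1-\gamma_p)\psi^m(\rho_n^2\zeta_p)$, which is $o(\log n)$ by \eqref{nt}. The one associated with $\cE_n$ differs from a sixth of this by $O(\cE_n(\psi^m)^{1/2})$. This follows from Cauchy--Schwarz, since $\sum_k|\lambda_{nk}/k-\rho_n^{2k}/6|^2/\lambda_{nk}$ is bounded.
\end{proof}

Consequently $\liminf\cD_n(u)/\log n\ge W$. If $W<\infty$, the first limit in (c) is equivalent to
\begin{equation}\label{wiener}
\lim_{m\to\infty}\limsup_{n\to\infty}\frac{\cD_n(\psi^m)}{\log n}=0 .
\end{equation}
If $c<\infty$, the $\alpha_p$ stay away from $0$ and $2$, and the same conclusions hold for $\tilde u$.

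\section{Proofs of the main theorems}\label{sec:main}

\subsection{Arbitrary Jordan domains}

The first proposition says that every range of scales pays at least the corner price. It is proved in Section~\ref{sec:corner}.

\begin{proposition}\label{incr}
For every bounded Jordan domain, $\liminf\Psi(P_nB)/\log n\ge c$. If $c<\infty$, then also $\liminf E_N/\log N\ge c$, and for fixed $M>1$ and $N=n^M$,
\[
E_N-\Psi(P_nR_NBR_N)\ge\big((M-1)c-o(1)\big)\log n .
\]
\end{proposition}

The following three lemmas are proved in Section~\ref{sec:lem}. In all of them $c<\infty$.

\begin{lemma}\label{sector}
If $0<a<b<\gamma_p$, then
\[
\int_{D\cap\{N^{-b}<|w-w_p|<N^{-a}\}}\Big|\frac{\varphi_N''}{\varphi_N'}\Big|^2dA\ge\Big(\frac{(1-\alpha_p)^2}{\alpha_p}(b-a)-o(1)\Big)\log N .
\]
\end{lemma}

\begin{lemma}\label{hardy}
If the first limit in (c) holds, then $e^u$ lies in the Hardy space $H^q$ for some $q>1$, and $u\in H^s$ for all $s<\infty$. Hence $\eta$ is rectifiable, $G$ is H\"older continuous near $\T$, and $\int_{\rho_N<|z|<1}|G'|^2dA\le CN^{-\delta}$. The second limit in (c) has the same consequences for $\tilde u$ and $f$.
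\end{lemma}

Let $\varphi=f^{-1}$ in $D$ and $\varphi=g^{-1}$ in $D^*$. Define
\[
\Phi=\log\frac{w\varphi'}\varphi,\qquad\Phi_N=\log\frac{w\varphi_N'}{\varphi_N},\qquad
\cC_n=\big\{w\notin\eta:\big|\log|\varphi(w)|\big|<1/n\big\},
\]
using the branches that vanish at $0$ and $\infty$. The imaginary part of $\Phi$ is the winding function of \cite{VW}. We call $\int_U|\Phi'|^2dA$ the \emph{energy} of a set $U$. The functions $\Phi\circ f+\tilde u=\log(f/z)$ and $\Phi\circ G+u=\log(zG)$ have finite Dirichlet integrals, so (c) implies that
\begin{equation}\label{energy}
f(\rho_n\D)\text{ and }G(\rho_n\D)\text{ each have energy }(W+o(1))\log n .
\end{equation}

\begin{lemma}\label{proj}
If (c) holds, then $\int_{\cC_n}|\Phi'|\,dA\le Cn^{-\delta}$, and
\begin{equation}\label{projf}
\int_{D_N}|\Phi_N'|^2dA=\int_{D_N\setminus\eta}\Phi_N'\,\overline{\Phi'}\,dA .
\end{equation}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{main}, except for the statement on quasicircles]
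The bound \eqref{lower} follows from \eqref{det} and Proposition~\ref{incr}. Let $c<\infty$, and note that
\[
12c=W+W',\qquad W':=\sum_p(1-\alpha_p)^2\frac{\gamma_p}{\alpha_p}.
\]
Below, $M$ is a fixed and sufficiently large constant. In particular it exceeds $1$ and the suprema of $\gamma_p/\alpha_p$ and $\alpha_p/\gamma_p$.

\smallskip
\emph{(a) implies (b).} We have $R_N^2=\sum_{n\ge0}\pi_nP_n$ with the probability weights $\pi_n=(1-\rho_N^2)\rho_N^{2n}$. By concavity of $\log\det$ and \eqref{det},
\[
E_N\le\Psi(R_NB)=-\log\det(I-B^*R_N^2B)\le\sum_{n\ge1}\pi_nF_n=(c+o(1))\log N .
\]
The opposite inequality is in Proposition~\ref{incr}.

\smallskip
\emph{(b) implies (c).} Lemma~\ref{split} gives $\liminf\cD_N(u)/\log N\ge W$, and Lemma~\ref{sector} gives $\liminf\cI_N/\log N\ge W'$. By \eqref{EN} and (b), the two quotients therefore converge to $W$ and $W'$. This proves the first limit in (c), so Lemma~\ref{hardy} applies to $G$. In particular $\eta$ is rectifiable.

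Now take $N=n^M$. By \eqref{dist} for $f$, the set $f(\rho_n\D)$ misses the disc $|w-w_p|<n^{-\alpha_p-\eps}$ for large $n$. By Lemma~\ref{sector}, this disc contributes at least
\[
\frac{(1-\alpha_p)^2}{\alpha_p}\big(M\gamma_p-\alpha_p-\eps-o(1)\big)\log n
\]
to $\cI_N=(MW'+o(1))\log n$. Subtracting these contributions for $p\le m$ and letting $\eps\to0$, $m\to\infty$, we obtain
\begin{equation}\label{inner}
\int_{f(\rho_n\D)}|\varphi_N''/\varphi_N'|^2dA\le(W+o(1))\log n .
\end{equation}
Let $\omega=\varphi_N\circ f$. As $G$ is H\"older continuous, each point of $\eta$ is within $CN^{-\delta}$ of $\eta_N$. Koebe's distortion theorem then gives $1-|\omega|\le CN^{-\delta/2}$ on $\T$. So the harmonic function $\log|\omega(z)/z|$ is $O(N^{-\delta/2})$ in $\D$, and $\omega''/\omega'=O(n^2N^{-\delta/2})=o(1)$ in $\rho_n\D$. Since
\[
\tilde u'=\frac{\omega''}{\omega'}-\Big(\frac{\varphi_N''}{\varphi_N'}\circ f\Big)f',
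\]
\eqref{inner} yields $\cD_n(\tilde u)\le(W+o(1))\log n$. The opposite inequality was noted after Lemma~\ref{split}.

\smallskip
\emph{(b) implies (a).} Let $N=n^M$ and $X=P_nR_NBR_N$. By (b) and the last part of Proposition~\ref{incr},
\[
\Psi(X)\le(c+o(1))\log n,\qquad\text{and hence}\qquad I-XX^*\ge n^{-c-1}
\]
for large $n$. It is essential that the exponent does not depend on $M$.

We compare $X$ with $P_nB$. For $|z|=\rho_n$ and $\rho_N<|w|<1$, Koebe's theorem gives $|G(z)-G(w)|\ge|G'(z)|/(Cn)$. By \eqref{kernel},
\[
|B(z,w)|\le Cn^3(1+|G'(w)|),
\]
and the maximum principle extends this to $|z|\le\rho_n$. With Lemma~\ref{hardy} we get
\[
\|P_nB(I-R_N)\|_2^2\le e^2\sum_{k,\ell}|b_{k\ell}|^2\rho_n^{2k}(1-\rho_N^{2\ell})
=e^2\int_{|z|<\rho_n}\int_{\rho_N<|w|<1}|B(z,w)|^2dA\,dA\le Cn^6N^{-\delta}.
\]
Also $\|P_n(I-R_N)\|\le n/N$. For large $M$ it follows that $\|P_nB-X\|\le n^{-c-4}$, so
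\[
I-P_nBB^*P_n\ge(1-2n^{-3})(I-XX^*)
\]
on the $n$-dimensional range of $P_n$. As $\eta$ is rectifiable, $F_n=\Psi(P_nB)\le\Psi(X)+o(1)$. Together with \eqref{lower} this is (a).

\smallskip
\emph{(c) implies (b).} By \eqref{EN} and Proposition~\ref{incr}, it suffices to show that $\cI_N\le(W'+o(1))\log N$. Let $J$ be the norm of $\Phi_N'$ in $L^2(D_N,dA)$. The function $\Phi_N'-\varphi_N''/\varphi_N'=1/w-\varphi_N'/\varphi_N$ has bounded norm, so $J=\cI_N^{1/2}+O(1)$. Fix $m$ and a small $\eps>0$. We divide the domain of integration on the right of \eqref{projf} into the collar $\cC=\cC_{N^M}$, the sets
\[
U_p=\{|w-w_p|<N^{-\gamma_p-\eps}\}\setminus(\eta\cup\cC),\qquad p\le m,
\]
and the remainder $U$.

By Koebe's theorem $\cC$ has distance at least $N^{-2}/C$ from $\eta_N$. So $|\Phi_N'|\le CN^2J$ on $\cC$, and by Lemma~\ref{proj} the collar contributes $O(N^{2-M\delta}J)=o(J)$. By \eqref{dist}, $w_p$ has distance at least $N^{-\gamma_p-\eps/2}$ from $\eta_N$, so the norm of $\Phi_N'$ in $L^2(U_p)$ is $O(N^{-\eps/2}J)$. The energy of $U_p$ is $O(\log N)$, so $U_p$ too contributes $o(J)$. Cauchy--Schwarz on $U$ now gives
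\begin{equation}\label{Jbound}
J\le(\text{energy of }U)^{1/2}+o(1).
\end{equation}

By \eqref{energy}, $D_N\setminus(\eta\cup\cC)$ has energy $((2M-1)W+o(1))\log N$. Fix Stolz angles at $\tilde\zeta_p$ and $\zeta_p$ of opening $\pi(1-\eps)$. By \eqref{dist}, $U_p$ contains the images under $f$ and $G$, respectively, of their portions
\[
N^{-M+\eps}<|z-\tilde\zeta_p|<N^{-(\gamma_p+2\eps)/\alpha_p},\qquad
N^{-M+\eps}<|z-\zeta_p|<N^{-(\gamma_p+2\eps)/\gamma_p}.
\]
There, by \eqref{nt}, $|(\Phi\circ f)'|$ and $|(\Phi\circ G)'|$ are asymptotic to $|1-\alpha_p|$ divided by the distance to the vertex. So for large $N$ the energy of $U_p$ is at least $(1-\alpha_p)^2(2M-1-\gamma_p/\alpha_p-C\eps)\log N$. Subtracting, and using \eqref{Jbound},
\[
\limsup_{N\to\infty}\frac{\cI_N}{\log N}\le W'+(2M-1)(W-W_m)+C\eps .
\]
Since $M$ does not depend on $m$ or $\eps$, we may let $\eps\to0$ and $m\to\infty$.
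\end{proof}

\subsection{Quasicircles and regulated curves}

For a quasicircle the Grunsky operator splits into a corner part and a part that is linear in $\psi^m$. Let $\nu_m=\limsup_{|z|\to1}\nu_{\psi^m}(z)$. These numbers are bounded by an absolute constant, because near any point of $\T$ at most one term of $u^m$ is singular.

\begin{proposition}\label{decomp}
Let $\eta$ be a quasicircle. For each $m$ and $\eps\in(0,1)$ there are finite matrices $T_n$, with $\|T_n\|\le\|B\|$ and with $T_n$ orthogonal to $P_nB-T_n$ in the Hilbert--Schmidt inner product, such that for large $n$
\begin{gather}
|\Psi(T_n)-c_m\log n|\le2\eps\log n,\label{d1}\\
\|P_nB-T_n-P_nL_{\psi^m}\|_2^2\le C\eps\log n+C(\nu_m^2+\eps)\,\cE_n(\psi^m)+O(1).\label{d2}
\end{gather}
Here $C$ is independent of $m$ and $\eps$. If $m=0$, we may take $T_n=0$ and omit the terms with $\log n$.
\end{proposition}

This is proved in Section~\ref{sec:lin}. Write $Y_n=P_nB-T_n$. Quasicircles have zero area, so \eqref{det}, \eqref{quartic} and orthogonality give
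\begin{equation}\label{master}
F_n=\Psi(T_n)+\|Y_n\|_2^2+O\big((\|T_n\|_4+\|Y_n\|_4)^3\|Y_n\|_4\big).
\end{equation}
We shall also use $\|X\|_4^4\le\|X\|^2\|X\|_2^2$ and $\|T_n\|_2^2\le\Psi(T_n)$.

\begin{proof}[End of the proof of Theorem~\ref{main}]
Let $\eta$ be a quasicircle with $c<\infty$ satisfying \eqref{wiener}. We have $\cE_n\le C\sum_{i\ge0}4^{-i}\cD_{2^in}$. So if $m$ is large enough, then $\cE_n(\psi^m)\le\eps\log n$ for large $n$. By \eqref{Lnorm} and \eqref{d2}, $\|Y_n\|_2^2\le C\eps\log n$. Now \eqref{d1} and \eqref{master} give $F_n\le(c+C\eps^{1/4})\log n$ for large $n$, and (a) follows.
\end{proof}

A regulated curve is locally a Lipschitz graph, hence a chord-arc curve and a quasicircle, and its $\alpha_p$ stay away from $0$ and $2$. Let $x(t)$ be the parameter of the point $g(e^{it})$. By the integral representation for regulated domains \cite[Section 3.5]{P2}, applied after an inversion, $\Im u$ is bounded and has, for a suitable branch of $\theta$, the boundary values
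\begin{equation}\label{bv}
\Im u(e^{-it})=\theta(x(t))-t-\pi/2 .
\end{equation}

\begin{proof}[Proof of Theorem~\ref{exact}]
Write $\cE_n=\cE_n(u)$, which tends to infinity by assumption, and fix $\eps$. By \eqref{bv}, the boundary function of $\Im\psi^m$ has one-sided limits everywhere, and its jumps are $\pi(1-\alpha_p)$, $p>m$. For large $m$ it is therefore uniformly as close as we like to a trigonometric polynomial. Hence $\psi^m$ differs by a polynomial from a function $\psi^*=O(z^2)$ with $\sup\nu_{\psi^*}\le\sqrt\eps$. In particular $\nu_m^2\le\eps$.

If there are corners we take $m\ge1$. Then Lemma~\ref{split} shows that $\log n$, $c_m\log n$ and $\cE_n(\psi^m)$ are all at most $C\cE_n$ for large $n$, with $C$ independent of $m$. If there are none, no terms with $\log n$ occur.

Put $V_n=Y_n-P_nL_{\psi^*}$. As $L_{\psi^m}-L_{\psi^*}$ is a finite matrix, \eqref{d2} gives $\|V_n\|_2^2\le C\eps\cE_n$ for large $n$. By \eqref{Lnorm}, $\|L_{\psi^*}\|\le\sqrt\eps$ and $\|V_n\|\le3$. It follows that
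\[
\|Y_n\|_4^4\le C\eps\cE_n,\qquad\|Y_n\|_2^2=\cE_n(\psi^m)+O(\sqrt\eps\,\cE_n).
\]
Insert this in \eqref{master} and use \eqref{d1} and Lemma~\ref{split}. For large $n$,
\[
\big|F_n-\cE_n-(c_m-W_m/6)\log n\big|\le C\eps^{1/4}\cE_n .
\]
If $W=\infty$, then $\log n=o(\cE_n)$ by Lemma~\ref{split}, and so $F_n\sim\cE_n$. If $W<\infty$, let $m\to\infty$ and note that $c-W/6=\frac16\sum(1-\alpha_p)^3/\alpha_p$. The two sides of \eqref{exactf} thus differ by $o(\cE_n)$. Finally $c\ge W/12$, so by Lemma~\ref{split} the right side of \eqref{exactf} is at least $(\frac12-o(1))\cE_n$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{geom}]
For bounded real functions on the circle consider the seminorm
\[
[\chi]=\limsup_{n\to\infty}\Big(\frac1{\log n}\sum_{k=1}^nk|\hat\chi(k)|^2\Big)^{1/2}.
\]
We claim that $[\chi\circ x]\asymp[\chi]$. As $\eta$ is chord-arc, $t\mapsto x(t)$ and its inverse are quasisymmetric and absolutely continuous, with derivatives in some $L^q$, $q>1$ \cite[Section VII.4]{GM}. Suppose $[\chi]<\infty$, and let $\chi_N$ be the Fej\'er means. Then $\chi-\chi_N$ is uniformly bounded and $\|\chi-\chi_N\|_{L^2}^2=O(N^{-1}\log N)$. By H\"older's inequality, $\|(\chi-\chi_N)\circ x\|_{L^2}=O(N^{-\delta})$. Quasisymmetric changes of variable are bounded on $H^{1/2}$ \cite[Theorem 3.1]{NS}, so the $H^{1/2}$ seminorm of $\chi_N\circ x$ is at most $C([\chi]+o(1))\sqrt{\log N}$. The choice $N=\lceil n^{1/\delta}\rceil$ gives $[\chi\circ x]\le C[\chi]$. The reverse inequality is symmetric.

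Let $\chi^m$ be obtained from $\theta(x)-x$ by removing its first $m$ jumps with sawtooth functions. By \eqref{bv}, $\chi^m(x(t))-\Im\psi^m(e^{-it})$ is a multiple of $x(t)-t$ plus a trigonometric polynomial. It is absolutely continuous, so its seminorm vanishes. Thus \eqref{wiener}, and with it the corner law, is equivalent to $[\chi^m]\to0$.

The function $\sum\kappa_kz^k/k$ has imaginary part $\theta(x)-x$ on $\T$, up to a constant. Since $\chi^m$ is bounded and continuous at the first $m$ corners, this function satisfies the analogue of \eqref{nt}. The proof of Lemma~\ref{split} applies to it, and shows that $[\chi^m]\to0$ is equivalent to \eqref{curv}.

In case (i), Wiener's lemma for the finite measure $d\theta/\pi$ gives $n^{-1}\sum_{k\le n}|\kappa_k|^2\to W$, which implies \eqref{curv}. In case (ii) remove all the jumps. Then $\chi^m$ has modulus of continuity $o(y^{1/2})$, so $\sum_{n\le k<2n}k|\hat\chi^m(k)|^2\to0$ and $[\chi^m]=0$.

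For the last statement take $u(z)=\eps\sum_{j\ge1}2^{-j/2}z^{2^j}$. For small $\eps$, the function $g$ with $g'(1/z)=e^{u(z)}$ satisfies $|g'-1|<1/2$, so it is bi-Lipschitz on $|z|\ge1$. It maps $\T$ onto a $C^{3/2}$ Jordan curve without corners. So $c=0$, whereas Theorem~\ref{exact} gives $F_n\sim\frac{\eps^2}{6\log2}\log n$.
\end{proof}

\section{Corner contributions and linearization of the Grunsky operator}\label{sec:op}

\subsection{The scaling limit at a corner}\label{sec:corner}

Let $K_p$ be the real symmetric contraction of $L^2(0,\infty)$ that multiplies the Mellin transform $\int y(x)x^{-1/2+i\xi}dx$ by
\[
h_p(\xi)=\frac{\sinh((1-1/\gamma_p)\pi\xi)}{\sinh(\pi\xi/\gamma_p)} .
\]
For a continuous function $y$ define the vector $J_{t,p}y=(t^{-1/2}\zeta_p^k\,y(k/t))_{k\ge1}$. For $\Re\sigma>0$ let $e_\sigma(x)=\sqrt x\,e^{-\sigma x}$. Its Mellin transform is $\Gamma(1+i\xi)\sigma^{-1-i\xi}$.

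\begin{lemma}\label{weak}
For $y_1,y_2$ in the span of $C_c(0,\infty)$ and the functions $e_\sigma$,
\[
(J_{t,p}y_1)^{\mathsf T}B\,(J_{t,q}y_2)\to\delta_{pq}\int_0^\infty y_1\,K_py_2\,dx,\qquad t\to\infty .
\]
For $y_1=e_\sigma$, $y_2=e_\tau$ the convergence is locally uniform in $\sigma,\tau$.
\end{lemma}

\begin{proof}
The $e_\sigma$ span a dense subspace, $\|J_{t,p}y\|\to\|y\|$, and $\|B\|\le1$. So we may take $y_1=e_\sigma$, $y_2=e_\tau$. The left side is then $t^{-2}zwB(z,w)$ with $z=\zeta_pe^{-\sigma/t}$, $w=\zeta_qe^{-\tau/t}$. If $p\ne q$ this tends to zero by \eqref{kernel}, since $G'(z)/t$ and $G'(w)/t$ tend to zero and $w_p\ne w_q$. If $p=q$, then by \eqref{blow} it tends to
\begin{equation}\label{lim}
\frac1{\sigma\tau}\Big(\frac1{4\sinh^2(s/2)}-\frac{\gamma_p^2}{4\sinh^2(\gamma_ps/2)}\Big),\qquad s=\log\frac\sigma\tau .
\end{equation}
On the other hand $|\Gamma(1+i\xi)|^2=\pi\xi/\sinh\pi\xi$, so for positive $\sigma,\tau$ Plancherel's theorem gives
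\[
\int_0^\infty e_\sigma K_pe_\tau\,dx=\frac1{\sigma\tau}\int_0^\infty\xi\Big(\coth\frac{\pi\xi}{\gamma_p}-\coth\pi\xi\Big)\cos(s\xi)\,d\xi .
\]
This equals \eqref{lim}, by the classical formula
\[
\int_0^\infty\xi\Big(\coth\frac{\pi\xi}\gamma-1\Big)\cos(s\xi)\,d\xi=\frac1{s^2}-\frac{\gamma^2}{4\sinh^2(\gamma s/2)} .
\]
The identity extends analytically to complex $\sigma,\tau$.
\end{proof}

Fix $m\ge1$, a number $\Lambda>1$, and a nonzero space $\cV$ spanned by finitely many real functions in $C_c(1,\Lambda)$. Let $\Pi_j$, $j\ge0$, be the orthogonal projection onto the span of the vectors $J_{\Lambda^j,p}y$ with $p\le m$ and $y\in\cV$. These vectors are supported in $\Lambda^j<k<\Lambda^{j+1}$. So the $\Pi_j$ are mutually orthogonal and have bounded rank, and
\begin{equation}\label{RPi}
\|(I-R_N)\Pi_j\|\le\Lambda^{j+1}/N .
\end{equation}
The same is true of their complex conjugates $\bar\Pi_j$. Put $B_j=\bar\Pi_jB\Pi_j$ and $\beta_m=\sum_{p\le m}\frac1{2\pi}\int_\R h_p^2\,d\xi$.

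\begin{lemma}\label{blocks}
If $\alpha_p=0$ for some $p\le m$, then $\Psi(B_j)\to\infty$. Otherwise $\limsup\|B_j\|<1$, and given $\eps>0$ one can choose $\Lambda$ and $\cV$ so that for all large $j$
\[
|\Psi(B_j)-c_m\log\Lambda|\le\eps\log\Lambda,\qquad\big|\|B_j\|_2^2-\beta_m\log\Lambda\big|\le\eps\log\Lambda .
\]
\end{lemma}

\begin{proof}
As $y$ runs through a real orthonormal basis of $\cV$ and $p$ through $1,\dots,m$, the vectors $J_{t,p}y$ are asymptotically orthonormal. By Lemma~\ref{weak}, the singular values of $B_j$ converge to those of the direct sum over $p\le m$ of the compressions of $K_p$ to $\cV$. If $\alpha_p=0$, then $h_p\equiv1$, which gives the first claim.

If $\alpha_p>0$, then $h_p$ is a Schwartz function with $|h_p|\le|1-\alpha_p|<1$. In the variable $\log x$, the compression $K_{p,\Lambda}$ of $K_p$ to $L^2(1,\Lambda)$ is a convolution operator with symbol $h_p$, truncated to an interval of length $\log\Lambda$. By the first Szeg\H o theorem for such operators \cite{Kac},
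\[
\frac{\operatorname{tr}K_{p,\Lambda}^{2i}}{\log\Lambda}\to\frac1{2\pi}\int_\R h_p^{2i}\,d\xi,\qquad\Lambda\to\infty,\quad i\ge1 .
\]
Since $\operatorname{tr}K_{p,\Lambda}^{2i}\le|1-\alpha_p|^{2i-2}\operatorname{tr}K_{p,\Lambda}^2$, we may sum over $i$ with weights $1/i$. Thus $\Psi(K_{p,\Lambda})/\log\Lambda\to-\frac1{2\pi}\int\log(1-h_p^2)\,d\xi$. For $\xi>0$,
\[
1-h_p(\xi)^2=\frac{(1-e^{-2\pi\xi})(1-e^{-2\pi\alpha_p\xi/\gamma_p})}{(1-e^{-2\pi\xi/\gamma_p})^2},
\qquad\text{and}\qquad-\frac1\pi\int_0^\infty\log(1-e^{-2\pi a\xi})\,d\xi=\frac1{12a}.
\]
So the limit is $\frac1{12}(1+\gamma_p/\alpha_p-2\gamma_p)=\frac16(\alpha_p+1/\alpha_p-2)$, as in \cite{JV}. Now choose $\Lambda$ large, and then $\cV$ so large that the compressions to $\cV$ are close to $K_{p,\Lambda}$ in Hilbert--Schmidt norm.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{incr}]
If there are no corners, all three claims follow from the monotonicity and nonnegativity of $\Psi$. Otherwise, \eqref{fischer} gives $\Psi(P_nB)\ge\sum_{\Lambda^{j+1}\le n}\Psi(B_j)$. The first claim follows from Lemma~\ref{blocks} on letting $\eps\to0$ and $m\to\infty$. In the same way,
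\[
E_N\ge\Psi(P_nR_NBR_N)+\sum_{j:\ n\le\Lambda^j,\ \Lambda^{j+1}\le N/\log N}\Psi(\bar\Pi_jR_NBR_N\Pi_j).
\]
By \eqref{RPi}, the blocks in the sum are within $2/\log N$ of $B_j$ in norm. They have bounded rank, so the terms equal $\Psi(B_j)+o(1)$, uniformly for large $j$. Taking $n$ large and fixed gives the second claim, and taking $N=n^M$ gives the third.
\end{proof}

\subsection{Linearization}\label{sec:lin}

In this subsection $\eta$ is a quasicircle, so $G$ has a $K$-quasiconformal extension to the sphere for some $K$. Let $\phi_a(z)=(z+a)/(1+\bar az)$ and $d\mu=(1-|a|^2)^{-2}dA$. For a kernel $X$ and a function $v\ge0$ put
\[
\Theta_X(a)=(1-|a|^2)^2\int_\D|X(a,w)|^2dA(w),\qquad\cB v(a)=\int_\D v\circ\phi_a\,dA .
\]
Thus $\cB$ is the Berezin transform. Expansion in power series gives
\begin{equation}\label{avg}
\|R_nX\|_2^2=\int_{|a|<\rho_n}\Theta_X\,d\mu,\qquad
\int_{|a|<\rho_n}\cB v\,d\mu=\int_\D v\,d\mu_n,\qquad d\mu_n:=\frac{\rho_n^2\,dA(w)}{(1-\rho_n^2|w|^2)^2}.
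\end{equation}
The density of $\mu_n$ is at most $C\min(n^2,(1-|w|)^{-2})$, so by Parseval's identity
\begin{equation}\label{nuE}
\int_\D\nu_\psi^2\,d\mu_n\le C\cE_n(\psi).
\end{equation}

The pull-back $X^a(z,w)=X(\phi_a(z),\phi_a(w))\phi_a'(z)\phi_a'(w)$ satisfies $\Theta_{X^a}(0)=\Theta_X(a)$. Let $G_a=1/z+O(1)$ be the composition of $G\circ\phi_a$ with a suitable M\"obius map. It again has a $K$-quasiconformal extension, and its Grunsky kernel \eqref{kernel} is $B^a$. Note also that
\begin{equation}\label{row}
B(0,w)=\frac{1-e^{u(w)}}{w^2},\qquad L_u(0,w)=-\frac{u(w)}{w^2}.
\end{equation}

\begin{lemma}\label{lin}
We have $\Theta_{L_\psi}\le C\cB(\nu_\psi^2)$ and $\Theta_{B-L_u}\le C\cB(\nu_u^4)$.
\end{lemma}

\begin{proof}
For $S$ holomorphic in $\D$ define
\[
H_S(z,w)=-\frac1{(z-w)^3}\int_w^z(z-\zeta)(\zeta-w)S(\zeta)\,d\zeta .
\]
For $S=z^{j-2}$ this is $-(j^3-j)^{-1}\sum_{k+\ell=j}k\ell\,z^{k-1}w^{\ell-1}$. Hence $L_\psi=H_{\psi''+2\psi'/z}$, and $\Theta_{H_S}(0)\le C\int(1-|w|^2)^4|S|^2dA$ by Parseval's identity. The relation $(\phi_a(z)-\phi_a(w))^2=(z-w)^2\phi_a'(z)\phi_a'(w)$ shows that $(H_S)^a=H_{(S\circ\phi_a)\phi_a'^2}$. Therefore
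\begin{equation}\label{HS}
\Theta_{H_S}\le C\cB\big((1-|w|^2)^4|S|^2\big),
\end{equation}
which proves the first claim.

Now let $S=u''+2u'/z-u'^2/2$, the Schwarzian derivative of $G$. Put $s=(1-|z|^2)^2|S|$ and $v=(1-|z|)|u'|$. Both are at most $C\nu_u$. By \eqref{HS}, $\Theta_{H_S-L_u}\le C\cB(v^4)$. So it suffices to prove $\Theta_{B-H_S}(a)\le C\cB(s^4)(a)$ with a constant depending only on $K$. Replacing $G$ by $G_a$ reduces this to $a=0$. In view of \eqref{row}, it then follows from the three inequalities
\begin{equation}\label{chain}
\int_\D|e^u-1-u|^2dA\le C\int_\D|u|^4dA,\qquad\int_\D|u|^4dA\le C\int_\D v^4dA,\qquad\int_\D v^4dA\le C\int_\D s^4dA .
\end{equation}
The second is the Hardy--Littlewood inequality for Bergman spaces.

For the first, consider the dyadic Carleson boxes in $1/2\le|z|<1$. As $\nu_u$ is bounded, $|u|$ is bounded on $|z|\le3/4$, and $u$ has bounded oscillation on the union of the inner half of a box and the inner half of its parent. These bounds are absolute. Let $C_0$ be a large absolute constant, and select the maximal boxes $Q$ whose inner half $Q'$ contains a point where $|u|>C_0$. Outside these boxes $|u|\le C_0$, so $|e^u-1-u|\le C|u|^2$. On $Q'$ we have $1\le|u|\le2C_0$. The quasiconformal extension of $g$ is quasisymmetric, so $\operatorname{diam}G(Q)\le C\operatorname{diam}G(Q')\le C\operatorname{diam}Q$. Hence
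\[
\int_Q|e^u|^2dA\le C\operatorname{area}G(Q)\le C\operatorname{area}Q\le C\int_Q|u|^4dA .
\]
Since $|1+u|^2\le C(1+|u|^4)$, the first inequality follows by summing over $Q$.

For the third, integrate $(z^2u')'=z^2(S+u'^2/2)$ along a radius. As functions of $r=|z|$,
\[
v\le\mathcal T(s+v^2/2),\qquad\mathcal Ty(r):=(1-r)\int_0^r\frac{y(t)}{(1-t)^2}\,dt .
\]
Let $r_0$ be the first radius at which $v=1$, or $r_0=1$ if there is none. The operator $\mathcal T$ is a contraction on $L^1(0,r_0)$ and $L^\infty(0,r_0)$, hence on $L^4(0,r_0)$. As $v^2/2\le v/2$ there, $\int_0^{r_0}v^4\le16\int_0^{r_0}s^4$. Suppose $r_0<1$. Since $v(0)=0$ and $|v'|\le C/(1-r)$, we have $v\ge1/2$ on a subinterval of $(0,r_0)$ of length $(1-r_0)/C$. Thus $\int_{r_0}^1v^4\le C(1-r_0)\le C\int_0^{r_0}v^4$. In both cases $\int_0^1v^4dr\le C\int_0^1s^4dr$. Now integrate over all directions. The missing factor $r$ is harmless, because the circular means of $|S|^4$ increase.
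\end{proof}

\begin{lemma}\label{stolz}
If $\Omega$ is a Stolz region at $\zeta_p$, then
\[
\int_{\Omega\cap\rho_n\D}\Theta_B\,d\mu\le\Big(\frac1{2\pi}\int_\R h_p^2\,d\xi+o(1)\Big)\log n .
\]
\end{lemma}

\begin{proof}
Outside a compact set, the points of $\Omega$ have the form $a=\zeta_pe^{-\sigma/t}$ with $\sigma=e^{i\vartheta}$, $|\vartheta|\le\vartheta_0<\pi/2$. We claim that, uniformly in $\vartheta$ as $t\to\infty$,
\begin{equation}\label{strong}
t^{-2}\int_\D|B(a,w)|^2dA(w)\to\int_{\Re\tau>0}\Big|\int_0^\infty e_\tau K_pe_\sigma\,dx\Big|^2dA(\tau)
=\|K_pe_\sigma\|^2=\frac1{2\pi}\int_\R h_p^2\,\frac{\pi\xi\,e^{2\vartheta\xi}}{\sinh\pi\xi}\,d\xi .
\end{equation}
The two equalities are Plancherel's theorem. Put $w=\zeta_pe^{-\tau/t}$. For fixed $r<1$, Lemma~\ref{weak} gives convergence of the part of the integral over $\phi_a(r\D)$. The rest is at most a constant times $\int_{r<|w|<1}|B^a(0,w)|^2dA$. This is uniformly small when $r$ is near $1$, by \eqref{row} for $G_a$. Indeed, by the higher integrability of $K$-quasiconformal maps \cite{AIM}, the $G_a'$ are bounded in $L^{2+\delta}(\{1/2<|w|<1\})$. This proves \eqref{strong}.

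Finally $dA(a)\sim\pi^{-1}t^{-3}\,dt\,d\vartheta$, the condition $|a|<\rho_n$ implies $t<n$, and $\int_{-\pi/2}^{\pi/2}e^{2\vartheta\xi}d\vartheta=\xi^{-1}\sinh\pi\xi$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{decomp}]
Write $\psi=\psi^m$ and $X=B-L_\psi$. The measures $\mu_n$ are uniformly bounded on compact sets, so \eqref{nuE} gives
\[
\Delta_n:=\int_\D\nu_\psi^4\,d\mu_n\le C(\nu_m^2+\eps)\cE_n(\psi)+O(1).
\]
If $m=0$, then $\|P_nX\|_2^2\le e^2\|R_nX\|_2^2\le C\Delta_n$ by \eqref{avg} and Lemma~\ref{lin}, and we are done.

Let $m\ge1$. A quasicircle has no cusps, so we can choose $\Lambda$ and $\cV$ as in Lemma~\ref{blocks}. Define
\[
\cP_nY=\sum_{\Lambda^{j+1}\le n}\bar\Pi_jY\Pi_j,\qquad T_n=\cP_nB=\cP_n(P_nB).
\]
The map $\cP_n$ is an orthogonal projection for the Hilbert--Schmidt inner product and does not increase the operator norm. Lemma~\ref{blocks} gives \eqref{d1} and $\|T_n\|_2^2\ge(\beta_m-2\eps)\log n$ for large $n$.

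We next bound $\|R_nX\|_2$. Let $\omega_p(z)=(1-|z|^2)/|\zeta_p-z|\le2$. Then $\nu_{u^m}\le C\sum_{p\le m}\omega_p$. A direct computation gives $\omega_p(\phi_a(z))\le2\omega_p(a)/|1+\bar az|$, and so $\cB(\omega_p^{3/2})\le C\omega_p^{3/2}$. Applying Lemma~\ref{lin} to $X=(B-L_u)+L_{u^m}$, we get
\[
\Theta_X\le C\cB(\nu_\psi^4)+C_m\sum_{p\le m}\omega_p^{3/2},
\]
where only $C_m$ depends on $m$. We use this outside the Stolz regions $\Omega_p=\{\omega_p\ge\lambda\}$. The integral of $\omega_p^{3/2}d\mu$ over $\rho_n\D\setminus\Omega_p$ is at most $C\sqrt\lambda\log n$.

By \eqref{nt} and Cauchy's estimate, $\nu_\psi\to0$ nontangentially at $\zeta_p$ for $p\le m$. Lemma~\ref{lin} and bounded convergence then give
\begin{equation}\label{Lzero}
\Theta_{L_\psi}(a)\to0\quad\text{as $a\to\zeta_p$ nontangentially.}
\end{equation}
So $\Theta_X=\Theta_B+o(1)$ in $\Omega_p$, where Lemma~\ref{stolz} applies. Taking $\lambda$ small, we conclude from \eqref{avg} that for large $n$
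\begin{equation}\label{RX}
\|R_nX\|_2^2\le(\beta_m+\eps)\log n+C\Delta_n .
\end{equation}

By \eqref{Lzero}, $\|L_\psi J_{t,p}e_\sigma\|\to0$. As $L_\psi$ is bounded, density gives $\|L_\psi\Pi_j\|\to0$, so $\|\cP_nL_\psi\|_2^2=o(\log n)$. By \eqref{RPi}, both $\cP_n((I-R_n)X)$ and $(I-R_n)T_n$ are bounded in Hilbert--Schmidt norm. Thus $\|\cP_n(R_nX)-T_n\|_2^2=o(\log n)$, and with \eqref{RX} we obtain
\[
\|R_nX-T_n\|_2^2=\|R_nX\|_2^2-\|T_n\|_2^2+o(\log n)\le4\eps\log n+C\Delta_n .
\]
Finally $\|P_nX-T_n\|_2\le e\|R_n(X-T_n)\|_2\le e\|R_nX-T_n\|_2+O(1)$, which gives \eqref{d2}.
\end{proof}

\section{Proofs of technical lemmas}\label{sec:lem}

\begin{proof}[Proof of Lemma~\ref{sector}]
Drop the index from $\alpha_p$ and $\gamma_p$, and rotate so that the interior angle is $\Sigma=\{|\arg x|<\pi\alpha/2\}$. It suffices to show that, as $N\to\infty$ with $N^{-b}\le\lambda\le N^{-a}$,
\begin{equation}\label{pre}
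\lambda\,\frac{\varphi_N''}{\varphi_N'}(w_p+\lambda x)\to\frac{1/\alpha-1}x\quad\text{locally uniformly in }\Sigma .
\end{equation}
Indeed, the $dA$-integral over $\Sigma$ of the squared modulus of the right side is $(1-\alpha)^2/\alpha$ per unit of $\log|x|$.

Let $\Omega=(D_N-w_p)/\lambda$. Each compact subset of $\Sigma$ eventually lies in $(D-w_p)/\lambda\subset\Omega$. Choose $t$ with $|G(\zeta_pe^{-1/t})-w_p|=\lambda$. By \eqref{dist}, $t=\lambda^{-1/\gamma+o(1)}=o(N)$. Hence, by \eqref{blow}, each compact subset of $\mathbb C\setminus\overline\Sigma$ eventually lies outside $\Omega$. By Carath\'eodory's kernel theorem, the conformal maps $\chi:\Omega\to\D$ with $\chi(1)=0$, $\chi'(1)>0$ converge to $\chi_\infty(x)=(x^{1/\alpha}-1)/(x^{1/\alpha}+1)$.

We claim that $\zeta:=\chi(-w_p/\lambda)\to1$. Fix a large $T$. For large $N$, the points $T$ and $-w_p/\lambda$ are joined by a path in $\Omega\cap\{|x|\ge T\}$: follow the bisector, and then the rescaling of a fixed path in $D$ leading to $0$. The complement of $\Omega$ is connected, unbounded and contains $-1$. By Beurling's estimate \cite[Section III.9]{GM}, the path has harmonic measure $O(T^{-1/2})$ seen from $1$. So its image under $\chi$ has diameter $O(T^{-1/2})$. As $\chi_\infty(T)\to1$ when $T\to\infty$, the claim follows.

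Up to a rotation, $\varphi_N(w_p+\lambda x)=(\chi-\zeta)/(1-\bar\zeta\chi)$. So the left side of \eqref{pre} is
\[
\frac{\chi''}{\chi'}+\frac{2\bar\zeta\chi'}{1-\bar\zeta\chi}\longrightarrow\frac{\chi_\infty''}{\chi_\infty'}+\frac{2\chi_\infty'}{1-\chi_\infty}=\frac{1/\alpha-1}x.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Lemma~\ref{hardy}]
Given $\eps>0$, use \eqref{wiener} to choose $\psi=\psi^m$ with $\cD_N(\psi)\le\eps^2\log N$ for large $N$. Let $y_j(z)=\psi(\rho_{2^j}z)$ on $\T$. By Cauchy--Schwarz and Parseval's identity,
\[
\|y_j\|_{L^\infty}\le\eps j+O(1),\qquad\|y_{j+1}-y_j\|_{L^2}^2\le C2^{-j}\cD_{2^{j+1}}(\psi)=O(j2^{-j}).
\]
By interpolation $\sum_j\|y_{j+1}-y_j\|_{L^s}<\infty$ for all $s<\infty$, so $\psi$ and $u$ belong to $H^s$. With $\lambda=1/(4\eps)$,
\[
\|e^{\lambda y_{j+1}}-e^{\lambda y_j}\|_{L^1}=O\big(e^{j/4}j^{1/2}2^{-j/2}\big),
\]
which is summable. So $e^\psi\in H^\lambda$. Since $\inf\gamma_p>0$, we have $e^{u^m}\in H^{q_0}$ for some $q_0>1$ independent of $m$. For small $\eps$, H\"older's inequality gives $e^u\in H^q$ with $1<q<2$.

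It follows that $\eta$ is rectifiable and that $|G'(z)|\le C(1-|z|)^{-1/q}$ near $\T$, so $G$ is H\"older continuous there. Moreover $\int_0^{2\pi}|G'(re^{it})|^2dt\le C(1-r)^{1-2/q}$, which gives the area bound. The proof for $f$ is the same.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{proj}]
The layer $\cC_{2^j}\setminus\cC_{2^{j+1}}$ has area $O(2^{-j\delta})$ by Lemma~\ref{hardy}, and energy $O(j)$ by \eqref{energy}. Cauchy--Schwarz and summation over $j$ give the first claim, with a smaller $\delta$.

We next check that the two boundary values of $\Im\Phi$ agree almost everywhere on the rectifiable curve $\eta$. By the theorem of F.~and M.~Riesz, at almost every point $f(\tilde\zeta)=g(\zeta)$ the derivatives $f'$ and $g'$ have finite nonzero radial limits, and $\tilde\zeta f'(\tilde\zeta)$ and $\zeta g'(\zeta)$ both point along the outer normal. Put $\Gamma(t)=f(t\tilde\zeta)$ for $0\le t\le1$ and $\Gamma(t)=g(t\zeta)$ for $t\ge1$. This is a simple arc with continuous unit tangent. So $\arg(\Gamma(t)-\Gamma(s))$ has a continuous branch $a(s,t)$ on $0\le s\le t<\infty$, equal to the tangent direction on the diagonal. The function $a(t,t)-a(0,t)$ is a continuous branch of $\arg(\Gamma'/\Gamma)$ which vanishes at $t=0$. It tends to $0$ as $t\to\infty$, because for large $t$ all the chords $\Gamma(t)-\Gamma(s)$, $s<t$, have direction close to $\zeta$. It therefore equals $-\Im\Phi(\Gamma(t))$ both for $t<1$ and for $t>1$, and its continuity at $t=1$ is what we wanted. The same argument for the analytic curve $\eta_N$ gives $\Im\Phi_N=\Im\Phi$ on $\eta_N$.

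If $\Xi$ and $\Upsilon$ are holomorphic near the closure of a smoothly bounded domain $\Omega$, the theorems of Stokes and Cauchy give
\begin{equation}\label{stokes}
\int_\Omega\Xi\,\overline{\Upsilon'}\,dA=\frac1{2\pi i}\oint_{\partial\Omega}\Xi\,(\overline\Upsilon-\Upsilon)\,dw=-\frac1\pi\oint_{\partial\Omega}\Xi\,\Im\Upsilon\,dw .
\end{equation}
Take $\Xi=\Phi_N'$, which is holomorphic near $\overline{D_N}$. Formula \eqref{stokes} remains true for $\Upsilon=\Phi$ on $D$ and on $D_N\setminus\overline D$, by exhaustion with equipotentials. The area integrals converge because $\Phi'$ is integrable. The boundary integrals converge by H\"older's inequality, since by Lemma~\ref{hardy} $f'$ and $z^2G'$ lie in $H^q$, while $\Phi\circ f$ and $\Phi\circ G$ lie in every $H^s$, $s<\infty$. Add the two identities. The integrals over $\eta$ cancel. What remains is the right side of \eqref{stokes} for $\Omega=D_N$ and $\Upsilon=\Phi_N$, and this proves \eqref{projf}.
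\end{proof}

\end{document}
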